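\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\DD}{{\mathrm D}^2}
\newcommand{\Dg}{\Delta_g}
\newcommand{\Hg}{{\mathsf H}}
\newcommand{\ig}[1]{\int_\Omega{#1}\;d\gamma}
\newcommand{\Ep}{{\mathcal E}_p}
\newcommand{\Ip}{{\mathcal I}_p}
\newcommand{\Epm}{{\mathcal E}_{m,p}}
\newcommand{\Ipm}{{\mathcal I}_{m,p}}

\begin{document}
\title{On the non-local Bakry-Emery criterion: a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dolbeault, Nazaret and Savar\'e proved that the generalized entropies and Fisher informations of a linear diffusion decay exponentially when a certain Schr\"odinger operator is positive. We give a proof, with the same rate, which needs no $\Gamma_2$ computation. The $p$-th root of the Fisher information density is a convex function of the solution and its gradient. It is therefore a subsolution of a linear equation, and the theorem is the usual $L^p$ energy estimate for that equation. We also give a short proof of their result on weighted porous media equations.
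\end{abstract}

\bigskip

Beckner's inequalities \cite{Beckner} lie between the Poincar\'e and the logarithmic Sobolev inequalities. For a measure $e^{-F}dx$, they express the exponential decay of a family of entropies $\Ep$, $1\le p\le2$, along the associated diffusion. By the method of Bakry and Emery \cite{BE}, this decay holds if the lowest eigenvalue $V(x)$ of $\DD F(x)$ has a positive lower bound. Dolbeault, Nazaret and Savar\'e \cite[Theorem~1.2]{DNS} showed that it suffices to have a positive lower bound on the spectrum of a Schr\"odinger operator with potential $V$ and diffusion coefficient $2\,(p-1)/p$.

The shortest proof that we know in the literature is that of Dolbeault and Li \cite[Section~2.4]{DL}. Like the original one, it passes from the solution $v$ to the nonlinear equation for $v^{p/2}$, expands the derivative of the Fisher information into Hessian, mixed and quartic terms, and completes a square of matrices. The proof given here has none of these steps. It rests on one observation: {\em the Fisher information is, up to a factor $p$, the integral of $u^p$, where $u=v\,|\D\log v|^{2/p}$ is a convex function of $(v,\D v)$}. The coefficient $2\,(p-1)/p$ then comes from the second derivative of $u\mapsto u^p$. The two auxiliary facts on which all these proofs depend, the sign of a boundary term and the limit of the entropy, are proved below in a few lines each.

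The ingredients are classical. The convexity of $u^p$ in $(v,\D v)$ is a standard tool under the local criterion, see \cite{Chafai}, and see \cite{DMMR} for more general functions of $v$ and $|\D v|$. For $p=1$, our subsolution property is the differential form of the Cauchy-Schwarz step in the semigroup proof of the logarithmic Sobolev inequality \cite[Chapter~5]{BGL}. Cattiaux and Guillin \cite[Section~3.6]{CG} use H\"older's inequality in a similar way to derive Beckner inequalities from gradient bounds. Gradient bounds involving multiples of a variable potential $V$ are found in \cite{BHS,CFG}, and $L^p$ estimates under a form bound on a potential in \cite{LS}. Bennett and Bez \cite{BB} systematically obtain monotone quantities from operations which preserve sub- or supersolutions. What we have not found elsewhere is the use of the $p$-th root to reach the non-local criterion.

\medskip
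The second result of \cite{DNS} gives algebraic rates for a weighted porous media equation. There we do complete a square, as in \cite{DNS} and, under the local criterion, in \cite{BDS}. The computation is shortened by a conjugation with weights, as in Agmon's estimates \cite{Agmon}.

Solutions are understood as in \cite{DNS}. They are positive and smooth up to the boundary for $t>0$. The integrals that we write converge, can be differentiated under the integral sign for $t>0$, and are continuous at $t=0$, where the Fisher information may be infinite. If the domain is unbounded, integrations by parts produce no term at infinity. Existence and regularity are not our subject.

\section{A subsolution for the Ornstein-Uhlenbeck flow}

\subsection{Notations and preliminary lemmas}

Let $\Omega$ be $\R^d$ or a convex domain in $\R^d$ with $C^1$ boundary and outer unit normal $n$. Let $F\in C^2(\bar\Omega)$ be such that $g:=e^{-F}\in L^1(\Omega)$. Adding a constant to $F$, we may suppose that $d\gamma:=g\,dx$ is a probability measure. Set $\Dg:=\Delta-\D F\cdot\D$, so that
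\begin{equation}\label{Green}
\ig{\Dg f}=\int_{\partial\Omega}\partial_nf\;g\,d\mathcal H^{d-1}\,,\qquad\D\Dg f=\Dg\D f-\DD F\,\D f\,.
\end{equation}
We consider the equation
\begin{equation}\label{Flow}
v_t=\Dg v^m\quad\mbox{in }\Omega\,,\qquad\partial_nv=0\quad\mbox{on }\partial\Omega\,,\qquad\ig v=1\,,
\end{equation}
with initial datum $v_0\geq0$. The linear case is $m=1$. The mass is conserved, and in the linear case it is normalized by dividing $v$ by its mean. This normalization is implicit in the entropy estimate of \cite[Theorem~1.2]{DNS}, as constant solutions show; it does not affect the estimate on the Fisher information, which is homogeneous.

For $p>0$, define the nonnegative convex functions
\[
\varphi_p(a):=\frac{a^p-1-p\,(a-1)}{p-1}\quad(p\neq1)\,,\qquad\varphi_1(a):=a\log a-(a-1)\,,
\]
which satisfy $\varphi_p(1)=0$ and $\varphi_p''(a)=p\,a^{p-2}$. For a smooth convex function $\psi$, an integration by parts gives
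\begin{equation}\label{Monotone}
\frac d{dt}\ig{\psi(v)}=-\,m\ig{\psi''(v)\,v^{m-1}\,|\D v|^2}\le0\,.
\end{equation}

Here are the two auxiliary facts. Both are standard; for the first, see \cite{Grisvard}.

\begin{lem}\label{Lem:Boundary}
If $f\in C^2(\bar\Omega)$ and $\partial_nf=0$ on $\partial\Omega$, then $\partial_n|\D f|^2=2\,\DD f\,\D f\cdot n\le0$ on $\partial\Omega$.
\end{lem}

\begin{proof}
The field $\D f$ is tangent to $\partial\Omega$. By Peano's theorem in a chart, through any $x_0\in\partial\Omega$ passes a curve $x(\tau)\in\partial\Omega$ with $\dot x=\D f(x)$ and $x(0)=x_0$. It is of class $C^2$, with $\ddot x=\DD f\,\D f$. Since $\Omega$ is convex, $\tau\mapsto x(\tau)\cdot n(x_0)$ is maximal at $\tau=0$. Hence $\ddot x(0)\cdot n(x_0)\le0$.
\end{proof}

\begin{lem}\label{Lem:Limit}
Let $v$ solve \eqref{Flow} with $m\ge1$ and $\ig{\varphi_p(v_0)}<\infty$ for some $p>0$. If $\ig{|\D v^\sigma|^2}\to0$ as $t\to\infty$ for some $\sigma\in(0,1]$, then $\ig{\varphi_p(v)}\to0$.
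\end{lem}

\begin{proof}
Apply \eqref{Monotone} to $\psi(a)=(a+\varphi_p(a)-M)_+$, with the corner of the positive part rounded off, and let $M\to\infty$. This shows that $v(t)$ and $\varphi_p(v(t))$, $t\ge0$, are uniformly integrable. The functions $v(t)^\sigma$ are bounded in $L^1(d\gamma)$, so by the Poincar\'e inequality on balls and the connectedness of $\Omega$, $v(t_j)$ tends a.e.\ to a constant along some sequence $t_j\to\infty$. By Vitali's theorem the constant is $1$, and $\ig{\varphi_p(v(t_j))}\to\varphi_p(1)=0$. We conclude by monotonicity in $t$.
\end{proof}

\subsection{The nonlocal result}\label{Sec:Linear}

Let $m=1$ and $p\in[1,2]$. The entropy and the Fisher information are
\[
\Ep:=\ig{\varphi_p(v)}\,,\qquad\Ip:=p\ig{v^{p-2}\,|\D v|^2}=\frac4p\ig{|\D v^{p/2}|^2}\,,
\]
and $\Ep'=-\,\Ip$ by \eqref{Monotone}. With $V(x)$ the lowest eigenvalue of $\DD F(x)$, set
\[
\Lambda(c):=\inf_{w\in H^1(\Omega,d\gamma)\setminus\{0\}}\frac{\ig{\left(c\,|\D w|^2+V\,w^2\right)}}{\ig{w^2}}\,,\qquad\lambda_1(p):=\Lambda\Big(2\,\frac{p-1}p\Big)\,.
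\]
In particular $\lambda_1(1)=\inf V$. Write $\Hg:=\partial_t-\Dg$. For a scalar or vector valued function $U$, the chain rule reads
\begin{equation}\label{Chain}
\Hg\,\Phi(U)=\D\Phi(U)\cdot\Hg U-\sum_{i=1}^d\DD\Phi(U)\,\partial_iU\cdot\partial_iU\,.
\end{equation}

\begin{lem}\label{Lem:Sub}
The function $u:=v\,|\D v/v|^{2/p}$ satisfies $\Hg u\le-\frac2p\,V\,u$ wherever $u>0$.
\end{lem}

\begin{proof}
We have $u=\Phi(v,\D v)$ with $\Phi(a,y):=a\,|y/a|^{2/p}$, $a>0$. Since $2/p\ge1$, $|y|^{2/p}$ is a supremum of affine functions $\zeta\cdot y+c$. So $\Phi$ is a supremum of linear functions $\zeta\cdot y+c\,a$, and is convex. It is smooth where $y\ne0$. Moreover $\Hg v=0$ and $\Hg\,\D v=-\,\DD F\,\D v$ by \eqref{Green}. Dropping the sum in \eqref{Chain}, we get
\[
\Hg u\le-\,\D_y\Phi\cdot\DD F\,\D v=-\,\frac2p\,u\,\frac{\D v\cdot\DD F\,\D v}{|\D v|^2}\le-\,\frac2p\,V\,u\,.\qedhere
\]
\end{proof}

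\begin{thm}[{\cite[Theorem~1.2]{DNS}}]\label{Thm:Linear}
Let $p\in[1,2]$ and let $v$ solve \eqref{Flow} with $m=1$ and $\Ep(0)<\infty$. If $\lambda_1(p)>0$, then for all $t\ge0$,
\[
\Ip(t)\le\Ip(0)\,e^{-2\lambda_1(p)\,t}\,,\qquad\Ep(t)\le\Ep(0)\,e^{-2\lambda_1(p)\,t}\,.
\]
\end{thm}

\begin{proof}
Let $w:=u^{p/2}=v^{p/2-1}\,|\D v|$, so that $\Ip=p\ig{w^2}$. Where $u>0$, \eqref{Chain} and Lemma~\ref{Lem:Sub} give
\begin{equation}\label{Energy}
\Hg(w^2)=\Hg(u^p)=p\,u^{p-1}\,\Hg u-p\,(p-1)\,u^{p-2}\,|\D u|^2\le-\,2\,V\,w^2-4\,\frac{p-1}p\,|\D w|^2\,.
\end{equation}
The inequality between the two ends also holds a.e.\ on $\{w=0\}$. There the smooth function $w^2$ is minimal, so $\Hg(w^2)\le0$, while $\D w=0$ a.e.\ because $w$ is locally Lipschitz.

On $\partial\Omega$, $\partial_n(w^2)=v^{p-2}\,\partial_n|\D v|^2\le0$ by Lemma~\ref{Lem:Boundary}, hence $\ig{\Dg(w^2)}\le0$. Integrating \eqref{Energy}, we find
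\[
\frac d{dt}\ig{w^2}\le-\,2\ig{\Big(2\,\frac{p-1}p\,|\D w|^2+V\,w^2\Big)}\le-\,2\,\lambda_1(p)\ig{w^2}\,.
\]
Thus $e^{2\lambda_1(p)\,t}\,\Ip(t)$ is nonincreasing, which is the first estimate. By Lemma~\ref{Lem:Limit} with $\sigma=p/2$, $\Ep$ tends to $0$. Therefore
\begin{equation}\label{EEP}
\Ep(t)=\int_t^\infty\Ip(\tau)\,d\tau\le\frac{\Ip(t)}{2\,\lambda_1(p)}\,,
\end{equation}
that is, $\Ep'\le-\,2\,\lambda_1(p)\,\Ep$. This gives the second estimate.
\end{proof}

For $p>1$ and $f=v_0^{p/2}$, \eqref{EEP} at $t=0$ is the generalized Poincar\'e inequality, whose homogeneous form is
\[
\frac1{p-1}\left[\ig{f^2}-\Big(\ig{f^{2/p}}\Big)^p\right]\le\frac2{p\,\lambda_1(p)}\ig{|\D f|^2}\,.
\]

\section{Weighted porous media equations}

\subsection{Entropies and admissible exponents}

Let $v$ solve \eqref{Flow} with $1<m<p+1$, and set $k:=m+p-1>0$ and $r:=p+2\,m-4$. The functionals of \cite[Section~2]{DNS} are
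\[
\Epm:=\ig{\varphi_k(v)}\,,\qquad\Ipm:=m\,k\,J\,,\quad\mbox{where}\quad J:=\ig{v^r\,|\D v|^2}\,,
\]
and $\Epm'=-\,\Ipm$ by \eqref{Monotone}. For $\theta\in(0,1)$, define
\[
b:=\frac{m+p-3}2\,,\qquad\delta:=-\,\frac{r^2}{4\,\theta}-b^2-\frac{m\,r}2\,.
\]
Expanding, we see that
\[
-\,4\,\theta\,\delta=(p+2\,m-4)^2+\theta\,\big[5\,m^2+2\,(2\,p-7)\,m+(p-3)^2\big]\,.
\]
So $\delta>0$ is exactly the condition $(m,p)\in\mathsf E_\theta$ of \cite{DNS}. The eigenvalue denoted there by $\lambda_1(m,\theta)$ is $\lambda:=\Lambda(1-\theta)$.

\subsection{A differential inequality}

Let $W:=v^{r-b}\,\D v$ and $Z:=W\otimes\D v/v$. Since $r-2\,b=m-1$, we have
\[
v^r\,\D v=v^b\,W\,,\qquad\D v^m=m\,v^{-b}\,W\,,\qquad v^{r-1}\,|\D v|^2=v^{-m}\,|W|^2\,,
\]
and $\D(v^{\pm b}\,W)=v^{\pm b}\,(\D W\pm b\,Z)$. Differentiating $J$ gives
\[
\frac12\,J'=\ig{v^b\,W\cdot\D\Dg v^m}+\frac r2\ig{v^{-m}\,|W|^2\,\Dg v^m}\,.
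\]
In the first integral, commute $\D$ and $\Dg$ and integrate by parts. The boundary integrand is a positive multiple of $\partial_n|\D v^m|^2$, so it is nonpositive by Lemma~\ref{Lem:Boundary}. The weights $v^{\pm b}$ cancel, and
\[
\ig{v^b\,W\cdot\D\Dg v^m}\le-\,m\ig{\big[(\D W+b\,Z):(\D W-b\,Z)+V\,|W|^2\big]}\,.
\]
In the second integral, an integration by parts produces no boundary term:
\[
\ig{v^{-m}\,|W|^2\,\Dg v^m}=-\,m\ig{\big[2\,\D W:Z-m\,|Z|^2\big]}\,.
\]
Together these give
\[
-\,\frac{J'}{2\,m}\ge\ig{\Big[|\D W|^2+V\,|W|^2+r\,\D W:Z-\Big(b^2+\frac{m\,r}2\Big)\,|Z|^2\Big]}\,.
\]
Now use $r\,\D W:Z\ge-\,\theta\,|\D W|^2-\frac{r^2}{4\theta}\,|Z|^2$, and apply the definition of $\lambda$ to each component of $W$. We have proved the following.

\begin{lem}\label{Lem:PM}
Along the flow, $\displaystyle K:=-\,\frac{J'}{2\,m}\ge\lambda\ig{|W|^2}+\delta\ig{|Z|^2}$.
\end{lem}

\subsection{Rates of convergence}

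\begin{thm}[{\cite[Theorem~2.2]{DNS}}]\label{Thm:PM}
Let $1<m<p+1$, and suppose that $\lambda>0$ and $\delta>0$ for some $\theta\in(0,1)$. Let $v$ solve \eqref{Flow} with $\Epm(0)$ and $\Ipm(0)$ finite. There is a constant $\kappa>0$, depending only on $m$, $p$, $\theta$, $\lambda$ and $\Epm(0)$, such that for all $t\ge0$,
\[
\Ipm(t)\le\frac{\Ipm(0)}{\big[1+\frac\kappa3\,\Ipm(0)^{1/3}\,t\big]^3}\,,\qquad\Epm(t)\le\frac{3\,\Ipm(0)^{2/3}}{2\,\kappa\,\big[1+\frac\kappa3\,\Ipm(0)^{1/3}\,t\big]^2}\,.
\]
\end{thm}

\begin{proof}
The exponent $\ell:=p+1-m$ lies in $(0,k)$. Since $\ig{v^k}=1+(k-1)\,\Epm$ and $0\le\Epm\le\Epm(0)$, Jensen's inequality gives
\[
\ig{v^\ell}\le N:=\big[1+(k-1)_+\,\Epm(0)\big]^{\ell/k}\,.
\]
We have $v^r\,|\D v|^2=|W|\,|Z|^{1/2}\,v^{\ell/4}$. By H\"older's inequality and Lemma~\ref{Lem:PM},
\[
J^4\le N\,\Big(\ig{|W|^2}\Big)^2\ig{|Z|^2}\le\frac{N\,K^3}{\lambda^2\,\delta}\,.
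\]
This is $\Ipm'\le-\,\kappa\,\Ipm^{4/3}$ with $\kappa:=2\,m\,\big(\lambda^2\,\delta/(m\,k\,N)\big)^{1/3}$, and the first estimate follows. As $\delta>0$ forces $r<0$, Lemma~\ref{Lem:Limit} applies to $\varphi_k$ with $\sigma=1+r/2=m-1+p/2\in(0,1)$. Hence $\Epm(t)=\int_t^\infty\Ipm(\tau)\,d\tau$, which gives the second estimate.
\end{proof}

The preprint version of \cite{DNS} has $\Ipm(0)^{8/3}$ in the second numerator, apparently a misprint. That form also follows, with a smaller constant. If $\Epm(0)>0$, let $\kappa':=\kappa\,\min\{1,(2\,\kappa\,\Epm(0)/3)^3\}$. Our second estimate at $t=0$ shows that $\Ipm(0)^2\ge\kappa'/\kappa$, so that $\Ipm(0)^{2/3}/\kappa\le\Ipm(0)^{8/3}/\kappa'$, and $\kappa$ may be replaced by $\kappa'$ in the brackets.

\section{Conclusion}

In the linear case, the local and the non-local criteria differ only in the point at which convexity is used. If it is applied to $u^p=v^{p-2}\,|\D v|^2$, all the second order terms are discarded and the rate is $2\inf V$. If it is applied to $u$, and the power is taken afterwards, the term $p\,(p-1)\,u^{p-2}\,|\D u|^2$ in \eqref{Energy} is kept and the rate is $2\,\lambda_1(p)$. The condition $\lambda_1(p)>0$ thus expresses the strict dissipativity of $\Dg-\frac2p\,V$ in $L^p(d\gamma)$.

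The argument of Section~\ref{Sec:Linear} is scalar, as is the criterion of \cite{DNS}. It does not give the variant of \cite{DL} in which $V$ is replaced by the matrix $\DD F$ acting on vector fields. It also relies on the linearity of the equation, which is why Theorem~\ref{Thm:PM} has a separate proof.

\end{document}
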